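\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage{lmodern}
\usepackage[a4paper,left=27mm,right=27mm,top=25mm,bottom=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\title[A short proof of the sharp gradient comparison]
{A short proof of the sharp gradient comparison for semilinear equations on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a positive combination of subcritical powers. Sun showed that one
radial solution on hyperbolic space bounds the height and the gradient of every
positive solution of $-\Delta u=f(u)$ on a complete manifold with the
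corresponding Ricci lower bound, and that equality at one point is rigid. We give
a short proof from one Bochner inequality and the maximum principle. An explicit
weight yields both the a priori bound and the steepness of the barriers, and the
comparison is made directly at the given curvature. One further lemma covers all
of Sun's admissible sources and the uniform local estimate for mixtures of powers.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^n,g)$ is a complete connected Riemannian manifold of dimension
$n\ge2$ with empty boundary. Unless otherwise stated, it satisfies
\begin{equation}\label{eq:ric}
\Ric\ge-(n-1)\kappa g,\qquad \kappa>0.
\end{equation}
Our subject is the best possible bound for the height and the gradient of a
positive solution of
\begin{equation}\label{eq:main}
-\Delta u=f(u).
\end{equation}

\subsection{The comparison theorem}
Write $\mathbb H^n_{-\kappa}$ for hyperbolic space of curvature $-\kappa$. Put
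$p_S=(n+2)/(n-2)$, with $p_S=\infty$ when $n=2$. The following is the main
theorem of Sun \cite[Theorem~1.1]{Sun}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:ric}, and let
\begin{equation}\label{eq:powers}
f(s)=\sum_{i=1}^m a_is^{p_i},\qquad a_i>0,\quad 1<p_i<p_S.
\end{equation}
Among the positive radial solutions of \eqref{eq:main} on $\mathbb H^n_{-\kappa}$
there is one, $U_H=U_H(r)$, with the largest central value $A=U_H(0)$, and it
decreases strictly to zero. Every positive solution $u\in C^3(M)$ of
\eqref{eq:main} satisfies
\begin{equation}\label{eq:comparison}
u\le A,\qquad |\nabla u|\le-U_H'\bigl(U_H^{-1}(u)\bigr).
\end{equation}
If either inequality is an equality at some point, then $M$ is isometric to
$\mathbb H^n_{-\kappa}$ and $u=U_H(d(o,\cdot))$ for a point $o\in M$.
\end{theorem}

Pointwise bounds for $\frac12|\nabla u|^2+F(u)$, where $F'=f$, are classical; see
Modica \cite{Modica}. Andrews and Xiong \cite{AX} obtain gradient comparison on
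compact manifolds by continuation along a family of barriers. Espinar,
Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM} use radial models for Dirichlet
problems.

Sun's proof is a continuation in the central value of the radial solutions that
reach zero. It needs three facts: $u$ and $\nabla u$ are bounded, barriers of
large central value are steep, and no barrier can touch the solution, even at
infinity. We keep this scheme, and Sun's way of deducing $u\le A$ from it. We also
take from \cite[Section~2]{Sun} the Bochner inequality for the energy and the idea
of dividing the energy by a function of $u$. The simplification is in the proofs
of the three facts.
\begin{enumerate}
\item The a priori bound in \cite[Section~2]{Sun} uses a weight assembled from
tail integrals of an ordered decomposition of $f$, with a moment computation to
show that \eqref{eq:powers} admits such a decomposition. We use the weight
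$(1+u)^\gamma$ (Proposition~\ref{prop:P}). A shift of $u$ by a constant also
occurs in Lu's estimates \cite{Lu}.
\item Steepness is proved in \cite[Lemma~3.8]{Sun} by radial Sobolev estimates
and a corrected Pohozaev identity. We read it off from Proposition~\ref{prop:P},
applied to the barrier itself (Lemma~\ref{lem:steep}).
\item Touching is excluded in \cite[Lemmas~3.4 and~3.6]{Sun} for models of
curvature strictly below $-\kappa$, after a change of the dependent variable and
a second Bochner computation. The curvature is then sent to $-\kappa$ using
semicontinuity of $A$. We reuse the first Bochner inequality, and an exponential
term as in Hopf's lemma excludes touching at curvature $-\kappa$ itself
(Lemma~\ref{lem:gap}).
\end{enumerate}

Two later papers extend Theorem~\ref{thm:main} to the $p$-Laplacian, which we do
not consider. Han, Sun, Wang and Zhang \cite{HSWZ} use De Giorgi--Nash--Moser
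iteration, models of strictly smaller curvature and a weak Harnack inequality.
Hao and Wang \cite{HW} compare inverse radial functions on expanding balls,
through a local maximum principle that rests on a Sobolev inequality. The proof
below uses no Sobolev or Harnack inequality on $M$ and no iteration. It is
contained in Sections~\ref{sec:bounds} and~\ref{sec:comparison}.

\subsection{More general sources}
All our sources satisfy
\begin{equation}\label{eq:basic}
f\in C^1([0,\infty))\cap C^2((0,\infty)),\qquad f(0)=f'(0)=0,\qquad
f>0\ \text{ on }(0,\infty).
\end{equation}
We extend $f$ by zero to a $C^1$ function on $\mathbb R$ and use the primitive
\[
F(s)=1+\int_0^sf(t)\,dt\ge1.
\]

\begin{theorem}\label{thm:general}
Theorem~\ref{thm:main} holds for every $f$ satisfying \eqref{eq:basic} and
\begin{equation}\label{eq:general}
\limsup_{s\to\infty}\frac{sf(s)}{F(s)}<p_S+1,\qquad
\lim_{s\to\infty}\frac{f(s)^2}{F(s)}=\infty.
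\end{equation}
\end{theorem}

This contains the version of the comparison for admissible sources in
\cite[Theorem~3.2]{Sun}. Related conditions on $sf/F$ are used in
\cite{HSWZ,HW}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and
also recovers the uniform local estimate \cite[Theorem~1.2]{Sun}. More general
local estimates are proved in \cite{Dung,HSWZ,HW}.

\section{A priori bounds}\label{sec:bounds}
Replacing $g$ by $\kappa g$ and $f$ by $f/\kappa$, we assume $\kappa=1$ and write
$\mathbb H^n=\mathbb H^n_{-1}$. Let $d_x=d(x,\cdot)$. We use three classical
facts.

\emph{Laplacian comparison} \cite{Calabi}, \cite[Chapter~I]{SY}. If $\psi$ is
$C^2$ and nonincreasing, then
$\Delta\psi(d_x)\ge\psi''(d_x)+(n-1)\psi'(d_x)\coth d_x$ away from $x$, both in
the support sense and weakly. If $\psi$ is $C^2$ up to $0$ and $\psi'(0)=0$, the
inequality extends across $x$.

\emph{The Omori--Yau principle} \cite{Omori,Yau}. If $J\in C^2(M)$ is bounded
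above, then along some sequence of points $J\to\sup J$, $|\nabla J|\to0$ and
$\limsup\Delta J\le0$.

\emph{The strong maximum principle} \cite[Theorem~8.19]{GT}. Let $z\le0$ be
locally Lipschitz on a connected open set, and suppose that
$\Delta z\ge-C(|z|+|\nabla z|)$ weakly, with $C$ locally bounded. If $z$ vanishes
at one point, then $z\equiv0$.

For a $C^3$ solution $u$ of \eqref{eq:main}, set
\[
E=\tfrac12|\nabla u|^2+F(u),\qquad N=\frac n{n-1}.
\]
In formulas on $M$, functions of the height such as $f$ and $F$ are evaluated
at $u$.

\begin{lemma}\label{lem:bochner}
At any point, take a unit vector $e$ with $\nabla u=|\nabla u|e$, and let
$\tau=\nabla^2u(e,e)+f$. Then $\partial_eE=\tau|\nabla u|$ and
\begin{equation}\label{eq:bochner}
\Delta E\ge N\tau^2-2f\tau-(n-1)|\nabla u|^2.
\end{equation}
\end{lemma}
\begin{proof}
The first identity is the chain rule. By Bochner's formula,
$\Delta E=|\nabla^2u|^2-f^2+\Ric(\nabla u,\nabla u)$. The trace of $\nabla^2u$ on
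$e^\perp$ is $-\tau$, so $|\nabla^2u|^2\ge(\tau-f)^2+\tau^2/(n-1)$.
\end{proof}

Put $\gamma_*=2(n-1)/(n-2)$, with $\gamma_*=\infty$ when $n=2$. Thus
$N\gamma_*=p_S+1$.

\begin{proposition}\label{prop:P}
Let $2<\gamma<\gamma_*$, and suppose that for some $K>0$
\begin{equation}\label{eq:source}
f(s)\left(\frac\gamma{1+s}-\frac{f(s)}{NF(s)}\right)
\ge\frac{\sqrt{F(s)}}{K(1+s)}-K\qquad(s\ge0).
\end{equation}
For a positive $C^3$ solution $u$ on an open set $\Omega\subset M$, let
\[
P=\frac E{(1+u)^\gamma}.
\]
There is $C_0=C_0(n,\gamma,K)$ such that $P(x)\le C_0$ whenever $x\in\Omega$ is a
local maximum of $P$, and whenever $\overline B_1(x)\subset\Omega$.
\end{proposition}
\begin{proof}
Multiply the term $N\tau^2$ by $1=|\nabla u|^2/(2E)+F/E$ and complete a square:
\[
\frac{N\tau^2-2f\tau}E
=\frac N2(\partial_e\log E)^2+NF\frac{\tau^2}{E^2}-2f\frac\tau E
\ge\frac N2(\partial_e\log E)^2-\frac{f^2}{NF}.
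\]
Let $y=|\nabla u|/(1+u)$ and $X=\nabla\log P$. Then $\nabla\log E=\gamma ye+X$
and $-\Delta\log(1+u)=y^2+f/(1+u)$. As $|\nabla u|^2\le2E$, inequality
\eqref{eq:bochner} gives
\begin{align*}
\Delta\log P\ge{}&\frac N2\bigl(\gamma y+\langle X,e\rangle\bigr)^2
-|\gamma ye+X|^2+\gamma y^2\\
&+f\left(\frac\gamma{1+u}-\frac f{NF}\right)-2(n-1).
\end{align*}
The first line on the right is a quadratic form in $(y,X)$ whose $y^2$
coefficient is $\gamma(1-\gamma/\gamma_*)>0$. It is therefore at least
$cy^2-C|X|^2$, where $c,C>0$ denote constants depending only on $n,\gamma,K$.
Since $\gamma>2$,
\[
\sqrt P\le\frac{\sqrt E}{1+u}\le1+y^2+\frac{\sqrt F}{1+u}.
\]
Together with \eqref{eq:source}, these bounds give
\begin{equation}\label{eq:logP}
\Delta\log P\ge c\sqrt P-C\bigl(1+|\nabla\log P|^2\bigr).
\end{equation}
This bounds $P$ at a local maximum.

If $\overline B_1(x)\subset\Omega$, we use the cutoff argument of Cheng and Yau
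\cite{CY}. Let $\eta=1-d_x^2$. At a maximum point of $\eta^4P$ on
$\overline B_1(x)$ we have $\eta>0$, and Laplacian comparison in the support
sense gives $|\nabla\log P|\le8/\eta$ and $\Delta\log P\le C/\eta^2$. By
\eqref{eq:logP}, $\eta^2\sqrt P\le C$ there. Hence
$P(x)\le\max\eta^4P\le C^2$.
\end{proof}

Until the end of Section~\ref{sec:comparison}, let $f$ be as in
\eqref{eq:powers}, and put $p=\max_ip_i$. Since $2<p+1<N\gamma_*$, we can fix
$\gamma$ with
\[
\max\{2,(p+1)/N\}<\gamma<\min\{p+1,\gamma_*\}.
\]
As $s\to\infty$ we have $sf/F\to p+1<N\gamma$. So the left side of
\eqref{eq:source} is asymptotic to a positive multiple of $s^{p-1}$, while
$\sqrt F/(1+s)=O(s^{(p-1)/2})$. Thus \eqref{eq:source} holds for some $K$. Since
$\gamma<p+1$, we also have
\begin{equation}\label{eq:proper}
\frac{F(s)}{(1+s)^\gamma}\longrightarrow\infty\qquad(s\to\infty).
\end{equation}

\begin{corollary}\label{cor:bounded}
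For positive solutions on all of $M$, both $u$ and $E$ are bounded by a constant
depending only on $n$ and $f$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:P} gives $F(u)\le E\le C_0(1+u)^\gamma$. Now use
\eqref{eq:proper}.
\end{proof}

\section{Comparison with the radial model}\label{sec:comparison}
\subsection{Radial solutions}
For $B>0$, let $U=U_B$ solve
\[
U''+(n-1)U'\coth r+f(U)=0,\qquad U(0)=B,\quad U'(0)=0.
\]
Equivalently, $U(0)=B$ and
\begin{equation}\label{eq:flux}
U'(r)=-(\sinh r)^{1-n}\int_0^r(\sinh t)^{n-1}f(U(t))\,dt.
\end{equation}
Since $f\ge0$ is Lipschitz on each half-line $(-\infty,B]$, this Volterra
equation has a unique solution on $[0,\infty)$, depending continuously on $B$ in
$C^1_{\mathrm{loc}}$. By \eqref{eq:flux}, $U'<0$ for all $r>0$, and
$U'/r\to-f(B)/n$ as $r\to0$. We regard $U_B$ also as a radial solution on
$\mathbb H^n$. It is $C^2$, and by elliptic regularity it is $C^3$ where it is
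positive.

\begin{lemma}\label{lem:threshold}
There is a largest $A>0$ such that $U_A>0$ on $[0,\infty)$, and $U_A$ tends to
zero at infinity. For $B>A$, the function $U_B$ takes negative values.
\end{lemma}
\begin{proof}
A profile with a zero becomes negative. Hence the set of $B$ with $U_B>0$ is
closed in $(0,\infty)$. It is bounded by Corollary~\ref{cor:bounded}. To see that
it is nonempty, put $\beta=(n-1)/2$ and take $B$ so small that $f(s)<\beta^2s$ on
$(0,B]$. While $U>0$, the function $y=-U'/U$ satisfies $y(0)=0$ and
\[
y'=y^2-2\beta y\coth r+f(U)/U<(y-\beta)^2.
\]
So $y$ never reaches $\beta$, and $U\ge Be^{-\beta r}$. Finally, if
$U_A\to\ell$, then \eqref{eq:flux} gives $U_A'\to-f(\ell)/(n-1)$, which forces
$\ell=0$.
\end{proof}

Thus $U_H=U_A$. Let $I_B$ be the range of $U_B$, so that $I_A=(0,A]$ and
$I_B\supset[0,B]$ for $B>A$. We express the energy of the model as a function
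$h=h_B$ of its height:
\[
h_B(U_B(r))=\tfrac12U_B'(r)^2+F(U_B(r)).
\]
Note that $h_B(B)=F(B)$. Because $U_B'<0$ for $r>0$, the value $h_B(s)$ is
jointly continuous in $(B,s)$ for $s\in I_B\setminus\{B\}$.

\begin{lemma}\label{lem:h}
We have $h\in C^2(I_B)$ and $h'>0$. There is a continuous function $k$ on $I_B$
such that
\begin{equation}\label{eq:h}
Nh'-f=2k(h-F),\qquad h''+n-1=kh'.
\end{equation}
\end{lemma}
\begin{proof}
For $r>0$ we have $h'(U)=U''+f(U)=-(n-1)U'\coth r>0$. Differentiating the last
expression and multiplying by $U'$ gives
\[
h''U'^2=-(n-1)U'^2+\frac{h'^2}{n-1}+h'(h'-f).
\]
So \eqref{eq:h} holds below the height $B$, with $k=(Nh'-f)/U'^2$. It remains to
show that $h'$ and $k$, and hence $h''$, have finite limits as $r\to0$. Clearly
$h'\to f(B)/N>0$. Since $Nh'-f=-nU'\coth r-f(U)$, formula \eqref{eq:flux} gives
\[
\frac d{dr}\left(\frac{\sinh^nr}{\cosh r}\,(Nh'-f)(U)\right)
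=-\sinh^nr\,\frac d{dr}\left(\frac{f(U)}{\cosh r}\right).
\]
The right side divided by $r^{n+1}$ has a finite limit. By l'H\^opital's rule so
does $(Nh'-f)/r^2$, and therefore so does $k$.
\end{proof}

\begin{lemma}\label{lem:steep}
We have $h_B(0)\to\infty$ as $B\to\infty$.
\end{lemma}
\begin{proof}
For $B>A$, consider the function $P$ of $U_B$ on the compact ball
$\{U_B\ge0\}\subset\mathbb H^n$. It equals $h_B(0)$ on the boundary, and it is at
most $C_0$ at an interior maximum. Thus
\begin{equation}\label{eq:ball}
P\le\max\{C_0,h_B(0)\}\quad\text{on }\{U_B\ge0\}.
\end{equation}
At the center $P=F(B)/(1+B)^\gamma$, which tends to infinity by
\eqref{eq:proper}.
\end{proof}

\subsection{Comparison and the equality case}
Fix a positive solution $u\in C^3(M)$. For $B\ge\max\{A,\sup u\}$, define
\[
W=W_B=E-h_B(u)=\tfrac12\Bigl(|\nabla u|^2-U_B'\bigl(U_B^{-1}(u)\bigr)^2\Bigr).
\]

\begin{lemma}\label{lem:W}
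The function $W$ is $C^2$ and satisfies
\begin{equation}\label{eq:W}
\Delta W\ge-C\bigl(|W|+|\nabla W|\bigr),
\end{equation}
with $C$ locally bounded on $M$. If $B>A$, then $C$ can be taken constant.
\end{lemma}
\begin{proof}
Put $\sigma=\tau-h'$, so that
$\langle\nabla u,\nabla W\rangle=\sigma|\nabla u|^2$. The first identity in
\eqref{eq:h} reads $Nh'-f=k(|\nabla u|^2-2W)$. Subtracting
$\Delta h(u)=h''|\nabla u|^2-fh'$ from \eqref{eq:bochner}, we find
\begin{align*}
\Delta W&\ge N\tau^2-2f\tau+fh'-(h''+n-1)|\nabla u|^2\\
&=N\sigma^2+(2\sigma+h')(Nh'-f)-kh'|\nabla u|^2\\
&=N\sigma^2-4k\sigma W+2k\langle\nabla u,\nabla W\rangle-2kh'W\\
&\ge2k\langle\nabla u,\nabla W\rangle-(2kh'+4k^2W)W.
\end{align*}
The coefficients in the last line are continuous on $M$. If $B>A$, they are
bounded, because $E$ is bounded and $h,h',k$ are continuous on $[0,B]$.
\end{proof}

\begin{lemma}\label{lem:gap}
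If $B>A$ and $B\ge\sup u$, then $\sup_MW_B\ne0$.
\end{lemma}
\begin{proof}
Suppose that $\sup W=0$. The function $f+2(h-F)$ is positive on $[0,B]$, since
$h\ge F$, $h(0)>F(0)$ and $f>0$ on $(0,B]$. Let $3\delta$ be its minimum. With
$C$ from \eqref{eq:W}, choose $\lambda\ge2$ such that
$\lambda\delta\ge C^2+C+1$, and put
\[
\phi=\delta e^{-\lambda u},\qquad J=W+\phi.
\]
Then $0<\delta e^{-\lambda B}\le\sup J\le\delta$. Where $J>0$, we have
$|W|<\phi\le\delta$, and so
\[
f+|\nabla u|^2=f+2(h-F)+2W\ge\delta.
\]
Also $|\nabla W|\le|\nabla J|+\lambda\phi|\nabla u|$. On $\{J>0\}$, inequality
\eqref{eq:W} therefore gives
\begin{align*}
\Delta J+C|\nabla J|
&\ge\phi\bigl(\lambda^2|\nabla u|^2+\lambda f-C\lambda|\nabla u|-C\bigr)\\
&\ge\phi\bigl(\tfrac12\lambda^2|\nabla u|^2+\lambda f-C^2-C\bigr)
\ge\phi\ge\delta e^{-\lambda B}.
\end{align*}
This contradicts the Omori--Yau principle.
\end{proof}

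\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:main}]
Let $b=\max\{A,\sup u\}$, which is finite by Corollary~\ref{cor:bounded}. The
function $B\mapsto\sup_MW_B$ is finite and continuous on $(b,\infty)$. It is at
most $\sup E-h_B(0)$, so by Lemma~\ref{lem:steep} it is negative for large $B$.
By Lemma~\ref{lem:gap} it never vanishes. Hence $W_B<0$ for all $B>b$.

Letting $B\downarrow b$ gives $W_b\le0$ on $\{u<b\}$. Where $u=b$, we have
$\nabla u=0$ and $W_b=0$. Thus $W_b\le0$ on $M$. If $b>A$, then $b=\sup u$, and
$W_b\ge F(u)-h_b(u)\to0$ along any sequence with $u\to b$. This gives
$\sup W_b=0$, contrary to Lemma~\ref{lem:gap}. So $b=A$ and $W_A\le0$, which is
\eqref{eq:comparison}.
\end{proof}

For the equality case we transplant the model to $M$ by the distance function, as
in Cheng's eigenvalue comparison \cite{Cheng}. A related comparison at the pole
is used in \cite{HSWZ}.

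\begin{proof}[Proof of the equality case in Theorem~\ref{thm:main}]
In either case of equality, $W_A\le0$ vanishes at a point. By \eqref{eq:W} and
the strong maximum principle, $W_A\equiv0$. So the continuous function
$\rho=U_H^{-1}(u)\ge0$ is $C^3$ with $|\nabla\rho|=1$ on $\{\rho>0\}$. By
completeness, an integral curve of $-\nabla\rho$ converges in finite time to a
point $o$ with $\rho(o)=0$. Following a minimizing geodesic from any point toward
$o$, up to the first zero of $\rho$, shows that $\rho\le d_o$.

Thus $z=U_H(d_o)-u$ is nonpositive and vanishes at $o$. Laplacian comparison
gives
\[
\Delta z\ge f(u)-f(U_H(d_o))\ge-C|z|
\]
weakly on $M$. Hence $z\equiv0$, that is, $u=U_H(d_o)$.

Now $r=d_o=\rho$ is $C^3$ away from $o$, and \eqref{eq:main} becomes
$\Delta r=(n-1)\coth r$. The integral curves of $\nabla r$ continue every
geodesic from $o$ as a minimizing ray, so $\exp_o$ is a diffeomorphism. Bochner's
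formula for $r$ gives $|\nabla^2r|^2\le(n-1)\coth^2r=(\Delta r)^2/(n-1)$. This
forces $\nabla^2r=\coth r\,(g-dr^2)$, which integrates to
$g=dr^2+\sinh^2r\,g_{\mathbb S^{n-1}}$.
\end{proof}

\section{General sources and local estimates}\label{sec:general}
\subsection{A height bound}
Beyond \eqref{eq:basic} and \eqref{eq:source}, the preceding proof used the form
of $f$ only through \eqref{eq:proper}, in Corollary~\ref{cor:bounded} and
Lemma~\ref{lem:steep}. The next lemma replaces \eqref{eq:proper}. It combines the
usual lower bound for superharmonic functions with the eigenfunction comparison
of \cite{Cheng}. Let $\lambda_1$ be the first Dirichlet eigenvalue of the unit
ball in $\mathbb H^n$, and let $\varphi(r)$ be a positive first eigenfunction,
which is radial and decreasing.

\begin{lemma}\label{lem:height}
Let $2<\gamma<\gamma_*$, and let $f$ satisfy \eqref{eq:basic} and
$f(s)>\lambda_1s$ for $s>s_1$. Suppose that $u$ is a $C^2$ solution of
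\eqref{eq:main} near $\overline B_2(x)$, of any sign, with
$|\nabla u|\le L(1+u_+)^{\gamma/2}$ for some $L>0$. Then
$u(x)\le C(n,\gamma,L,s_1)$.
\end{lemma}
\begin{proof}
Suppose that $\ell=u(x)\ge1$ is large. We have $|\nabla u|\le L$ where $u\le0$,
and $|\nabla u|\le L(2\ell)^{\gamma/2}$ where $u\le\ell$. Hence $u\ge-2L$ on
$\overline B_2(x)$, and $u\ge\ell/2$ on $\overline B_r(x)$ with
$r=c\,\ell^{1-\gamma/2}<1$ and $c=c(\gamma,L)>0$.

Put $G(t)=\int_t^2(\sinh s)^{1-n}\,ds$. On $\{r<d_x<2\}$ the function $G(d_x)$ is
subharmonic and $u$ is superharmonic, so $u+2L\ge\ell G(d_x)/(2G(r))$ there.
Consequently
\begin{equation}\label{eq:lower}
u\ge\frac{\ell\,G(1)}{2G(r)}-2L\quad\text{on }\overline B_1(x).
\end{equation}
Since $\gamma<\gamma_*$, we have
$G(r)=O(\ell^{(n-2)(\gamma-2)/2}+\log\ell)=o(\ell)$. For large $\ell$, the right
side of \eqref{eq:lower} therefore exceeds $\max\{s_1,0\}$.

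Take the largest $t$ with $t\varphi(d_x)\le u$ on $\overline B_1(x)$. Contact
occurs in the open ball, and there Laplacian comparison gives
$f(u)=-\Delta u\le\lambda_1u$. This contradicts $u>s_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $\gamma\in(2,\gamma_*)$ with $\limsup sf/F<N\gamma$. For large $s$, the
left side of \eqref{eq:source} is at least $cf/(1+s)\ge\sqrt F/(1+s)$, so
\eqref{eq:source} holds for some $K$. Also $(\sqrt F)'=f/(2\sqrt F)\to\infty$,
whence $\sqrt F/s\to\infty$ and $f/s\to\infty$.

For a positive solution on $M$, Proposition~\ref{prop:P} gives
$E\le C_0(1+u)^\gamma$, and Lemma~\ref{lem:height} then gives
Corollary~\ref{cor:bounded}. Next suppose that $B>A$ and $h_B(0)\le T$, where
$T\ge C_0$. By \eqref{eq:ball} and $h_B'>0$, the solution $U_B$ satisfies the
hypothesis of Lemma~\ref{lem:height} on all of $\mathbb H^n$, with $L=\sqrt{2T}$.
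So $B$ is bounded in terms of $T$, which is Lemma~\ref{lem:steep}. The rest of
Section~\ref{sec:comparison} is unchanged.
\end{proof}

\subsection{Admissible sources}
Every source that is admissible in the sense of \cite{Sun} meets the hypotheses
of the next lemma. The tangent-line argument is that of
\cite[Lemmas~2.4 and~2.5]{Sun}.

\begin{lemma}
Let $f=\sum_{i=1}^mf_i$ satisfy \eqref{eq:basic}, with each $f_i$ positive and
continuous on $(0,\infty)$. Put $F_i(s)=\int_0^sf_i$. Suppose that
$w_i(s)=\int_s^\infty F_i^{-1/2}$ is finite and $\Phi_i=(F_iw_i)^\mu$ is concave,
for some $\mu>1/\gamma_*$ and all $i$. Then \eqref{eq:general} holds.
\end{lemma}
\begin{proof}
Positivity and concavity on $(0,\infty)$ give $0\le\Phi_i'\le\Phi_i/s$, and
differentiation gives
\begin{equation}\label{eq:Phi}
\frac{f_i}{F_i}=\frac{\Phi_i'}{\mu\Phi_i}+\frac1{w_i\sqrt{F_i}}.
\end{equation}
Hence $f_i\ge\sqrt{F_i}/w_i$ and $f\ge\sqrt{F-1}/\max_iw_i$. As $w_i\to0$, this
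shows that $f^2/F\to\infty$. Since $\Phi_i$ lies below its tangent line at $s$,
\[
2\sqrt{w_i(s)}=\int_s^\infty\Phi_i^{-1/(2\mu)}
\ge\int_0^\infty\bigl(\Phi_i(s)+t\Phi_i'(s)\bigr)^{-1/(2\mu)}\,dt.
\]
So $\mu<1/2$ and $\Phi_i'>0$, and evaluating the last integral gives
$1/(w_i\sqrt{F_i})\le(1/\mu-2)\Phi_i'/\Phi_i$. By \eqref{eq:Phi},
$sf_i\le(2/\mu-2)F_i$. Sum over $i$ and note that
$2/\mu-2<2\gamma_*-2=p_S+1$.
\end{proof}

\subsection{The local estimate for mixtures}
Proposition~\ref{prop:P} and Lemma~\ref{lem:height} use the Ricci bound only on
the sets where the equation is assumed. By scaling, they give the following
estimate.

\begin{corollary}
Let $M$ be complete, with $\Ric\ge-(n-1)\kappa g$ on $B_{2R}(x_0)$ for some
$\kappa\ge0$. Let $f$ be as in \eqref{eq:powers}, with
$1<p_-\le p_i\le p_+<p_S$. If $u$ is a positive $C^3$ solution of \eqref{eq:main}
on $B_{2R}(x_0)$, then
\[
|\nabla\log u|^2+\frac{f(u)}u\le C(n,p_-,p_+)\bigl(R^{-2}+\kappa\bigr)
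\quad\text{on }B_R(x_0).
\]
\end{corollary}
\begin{proof}
Fix $\gamma\in(2,\gamma_*)$ with $N\gamma>p_++1$. We have
$F-1\le sf\le(p_++1)F$. For $s\ge s_0(n,p_+)\ge1$, the left side of
\eqref{eq:source} is therefore at least
\[
\frac{cf}{1+s}\ge\frac{c(F-1)}{(1+s)^2}
\ge c\left(\frac{\sqrt F}{1+s}-2\right).
\]
On $[0,s_0]$ we have $f\le f(1)s_0^{p_+}$. Thus \eqref{eq:source} holds with $K$
depending only on $n$, $p_+$ and an upper bound for $f(1)$.

Let $x\in B_R(x_0)$. Multiply $g$ by $16R^{-2}+\kappa$ and divide $f$ by the same
number. The equation and the bound $\Ric\ge-(n-1)g$ now hold on $B_4(x)$, and we
must bound $|\nabla\log u|$ and $f(u)/u$ at $x$ by a constant. For $t>0$,
replacing $u$ by $u/t$ and $f(s)$ by $f(ts)/t$ preserves the equation, the
exponents and these two quantities.

First choose $t$ so that $f(1)=1$. Then $s^{p_-}\le f(s)\le s^{p_+}$ for $s\ge1$,
and $f(s)\le s$ for $0\le s\le1$. Proposition~\ref{prop:P} bounds $P$ on
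$B_3(x)$, and Lemma~\ref{lem:height} bounds $u(x)$. So $f(u)/u\le C$ at $x$. Now
choose $t$ instead so that $u(x)=1$. Then $f(1)\le C$ by what was just proved,
and Proposition~\ref{prop:P} bounds $|\nabla u(x)|=|\nabla\log u(x)|$.
\end{proof}

\end{document}
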